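# A short proof of Popa's rigidity theorem for Bernoulli crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa proved that a rigid subalgebra of a Bernoulli crossed product $N\rtimes G$ can be conjugated, together with its normalizer, into $L(G)$. We prove this with one intertwiner and one estimate on the angle between two subspaces. No malleable flow, doubling argument or control of relative commutants in a dilation is needed. We deduce that every subgroup of $\mathbb R_+^*$ is the fundamental group of a II$_1$ factor, without Cartan subalgebras or $\ell^2$-Betti numbers. A last section treats abstract malleable actions.

## 1. Results

Let an infinite discrete ICC group $G$ act by $\sigma$ on a von Neumann algebra $\mathcal N$, preserving a faithful normal almost periodic state $\varphi$. Put
$$\mathcal M=\mathcal N\rtimes G,\qquad N=\mathcal N_\varphi,\qquad M=N\rtimes G,\qquad B=L(G).$$
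Extend $\varphi$ canonically to $\mathcal M$, and let
$$\mathcal M(\lambda)=\{x\in\mathcal M:\varphi(xy)=\lambda\varphi(yx)\ \ \forall y\in\mathcal M\},\qquad S=\{\lambda>0:\mathcal M(\lambda)\ne0\}.$$
Thus $M=\mathcal M(1)$. If $\varphi$ is a trace, then $\mathcal M=M$ and $S=\{1\}$. Write $M^s=q\,\mathrm{Mat}_n(M)\,q$, where $q$ is a projection of unnormalized trace $s$.

We call $\sigma$ *Bernoulli* if it is the shift on $(\mathcal A,\psi)^{\otimes G}$, where $\mathcal A\neq\mathbb C$ is generated by an increasing net of finite-dimensional unital subalgebras with $\psi$-preserving expectations. This covers all bases for which [P] proves its theorems: probability spaces with or without atoms, type I factors, and arbitrary tensor products of type I factors.

We call $P\subset M^s$ *absorbed* if there are $\lambda\in S$ and an $n\times m$ matrix $v$ over $\mathcal M(\lambda)$ with
$$vv^*=q,\qquad v^*Pv\subset \mathrm{Mat}_m(B).$$
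Then $x\mapsto v^*xv$ is Popa's isomorphism $\theta_\beta:M^s\to M^{s\beta}$, with $\beta=1/\lambda$, and it carries $P$ into $B^{s\beta}$. If $\varphi$ is a trace and $M^s=M$, we can take $v$ to be a unitary of $M$, since $B$ is a factor.

**Theorem A.** *Let $\sigma$ be Bernoulli. Let $Q\subset M^s$ be a diffuse subalgebra with the relative property (T), and let $P$ be the von Neumann algebra generated by its normalizer. If $\varphi$ is a trace or $P$ is a factor, then $P$ is absorbed. The number $\lambda$ is unique, and $v$ is unique up to right multiplication by a matrix over $B$.*

This contains [P, Theorem 0.1], without its assumption that $Q$ is of type II or $P$ is a factor.

A group is *w-rigid* if it has an infinite normal subgroup with the relative property (T).

**Theorem B.** *Let $M_0,M_1$ come from Bernoulli actions of w-rigid ICC groups $G_0,G_1$, and let $\theta:M_0\to M_1^s$ be an isomorphism. There is a column $v$ over $\mathcal M_1(s)$, unique up to a unitary of $B_1$, with*
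$$vv^*=q,\qquad v^*v=1,\qquad v^*\theta(B_0)v=B_1 .$$
*Consequently $\mathcal F(M)=S$ for every Bernoulli action of a w-rigid ICC group. Every subgroup of $\mathbb R_+^*$ is the fundamental group of a II$_1$ factor, which can be taken separable if the subgroup is countable.*

Applied to $\theta$ and $\theta^{-1}$, this gives [P, Theorem 0.2], with the extra information that $\beta_0=\beta_1=1/s$.

**Theorem C** ([P, Theorem 4.1]). *The conclusion of Theorem A holds for every malleable mixing action, provided that $P$ is a factor and no corner of $P$ embeds into $N$.*

### Earlier proofs

Popa's proof was streamlined by Vaes [V], and extended by Ioana [I1] and by Ioana, Popa and Vaes [IPV, §4]. All proofs known to me follow the same route.

1. Construct a flow $\alpha_t$ on a larger algebra, usually with an extra symmetry.
2. Use rigidity to intertwine $Q$ and $\alpha_t(Q)$ for small $t$.
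3. Rule out embeddings into $N$, and use this to control relative commutants in the larger algebra.
4. Double $t$ repeatedly until $t=1$.
5. Use the intertwining theorem to embed a corner of $Q$ into $B$.
6. Control the quasi-normalizer of that corner, and patch corners together.

Doubling remains the standard device; see [Is, Lemma 4.6] for a recent instance. The computations of $\mathcal F(M)$ for non-tracial $\varphi$ in [P], [V] and [H] also require $\mathcal F(L(G))=\{1\}$, which they obtain from [P3] and [Ga].

### What is new

Theorem A is proved completely in Sections 3 and 4.

* **An angle estimate replaces steps 1, 3 and 4.** We resample each coordinate with small probability and take a single intertwiner. The original and resampled coordinates have maximal correlation less than $1$. This forces the $g$-th Fourier coefficient of $x\in Q$ to depend essentially only on the coordinates in $F\cup gF$, for one finite set $F$. Ioana [I1, Lemma 2.4] used the same gap for one Fourier coefficient, to localize subalgebras of $N$. The new point is to treat all coefficients at once, using the moving window $F\cup gF$.
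* **One canonical module replaces steps 5 and 6.** In each eigenspace of the modular operator there is a largest $Q$-$B$-submodule of finite $B$-dimension. It is automatically invariant under the normalizer, and its generator is the conjugating matrix $v$.
* **The hypothesis $\mathcal F(L(G))=\{1\}$ disappears.** A short height argument replaces [P3] and [Ga] at this point. For classical Bernoulli shifts Theorem B follows from [P2]. I have not found it in this generality for Connes–Størmer shifts.

Section 6 proves Theorem C and is not needed for Theorems A and B. Two auxiliary abstract statements of [P] are not reproved. One is the "sub malleable" variant [P, 4.4], introduced to reach classical Bernoulli shifts, which we treat directly. The other is the clause $\beta_0=\beta_1$ in [P, 5.2] for actions that are not Bernoulli.

## 2. Conventions

Maps are applied to matrices entrywise, and $a\in\mathcal M$ is identified with $1\otimes a$. For matrices, $\varphi(x)=\sum_k\varphi(x_{kk})$ and $\|x\|_2^2=\varphi(x^*x)$. Fourier series are written $x=\sum_gx_gu_g$. All conditional expectations preserve the state.

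We use the following textbook modular theory.

* The right action $\xi\cdot a=Ja^*J\xi$ on $L^2(\mathcal M)$ has commutant $\mathcal M$.
* For $a\in M$ this action is ordinary right multiplication. Hence $\|axb\|_2\le\|a\|\|x\|_2\|b\|$ for $a\in\mathcal M$ and $b\in M$.
* The eigenspaces $\mathcal H(\lambda)$ of the modular operator are $M$-bimodules. Their orthogonal sum is $L^2(\mathcal M)$, and $\mathcal H(\lambda)\cap\mathcal M=\mathcal M(\lambda)$.

*Averaging* an orbit of a unitary representation means taking the vector of least norm in its closed convex hull. This vector is invariant.

An inclusion $Q\subset M^s$ has the relative property (T), or is *rigid*, if every net of normal subunital subtracial completely positive maps on $M^s$ that tends pointwise to the identity in $\|\cdot\|_2$ does so uniformly on the unit ball of $Q$. Using only unital trace-preserving maps gives the same notion: add to $\Phi(x)$ a suitable multiple of $(\tau-\tau\Phi)(x)(1-\Phi(1))$.

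In particular, suppose that $Q$ is rigid and that unital trace-preserving completely positive maps $\Phi_k$ on $M$ tend to the identity. Then they do so uniformly on $\mathcal U(Q)$, because
$$\|x-\Phi_k(x)\|_2^2\le2\,\mathrm{Re}\langle x-q\Phi_k(x)q,\,x\rangle .$$

We quote two elementary facts about this definition from [P3, §4 and Proposition 5.1].

* **(R1)** If $Q\subset M^s$ is rigid and $z\in Q'\cap M^s$ is a nonzero projection, then $Qz\subset zM^sz$ is rigid.
* **(R2)** If $H<G$ has the relative property (T), then $L(H)\subset M$ is rigid.

The two halves of the proof meet in the following condition on $Q\subset M^s$:
$$\exists\,a_1,\dots,a_r\in\mathcal N,\ c>0:\qquad \sum_{k,l}\|E_B(a_k^*xa_l)\|_2^2\ge c\quad\text{for all }x\in\mathcal U(Q).\tag{$*$}$$

## 3. The angle estimate

**Proposition 1.** *If $\sigma$ is Bernoulli, every rigid $Q\subset M^s$ satisfies $(*)$.*

*Proof.* Put $\delta=\sqrt s/10$.

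**Step 1: one intertwiner.** For $0<\rho<1$, give $\tilde{\mathcal A}=\mathcal A\oplus(\mathcal A\bar\otimes\mathcal A)$ the state $\rho\psi\oplus(1-\rho)(\psi\otimes\psi)$. Define
$$i(a)=a\oplus(a\otimes1),\qquad j(a)=a\oplus(1\otimes a).$$
These embeddings preserve the states and intertwine the modular groups. They induce embeddings $i,j$ of $\mathcal M$ into $\tilde{\mathcal M}=\tilde{\mathcal A}^{\otimes G}\rtimes G$, which fix each $u_g$ and send $M$ into the centralizer.

Regard $i$ and $j$ as isometries of $L^2$-spaces. On $L^2(\mathcal A)$, the operator $T=j^*i$ is $1$ on the constants and $\rho$ on their orthogonal complement. On $M$, the map $j^*i=j^{-1}E_{j(M)}i$ is unital, trace-preserving and completely positive. It applies $T^{\otimes G}$ to each Fourier coefficient, so it tends to the identity as $\rho\to1$.

Since $\|i(x)-j(x)\|_2^2=2\,\mathrm{Re}\langle x-j^*ix,x\rangle$, rigidity lets us fix $\rho<1$ such that
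$$\|j(x)i(x)^*-i(q)\|_2\le\delta\qquad(x\in\mathcal U(Q)).$$
Averaging the elements $j(x)i(x)^*$ gives $w$ with
$$\|w-i(q)\|_2\le\delta,\qquad j(x)w=w\,i(x)\quad(x\in Q).$$

**Step 2: localize $w$.** Put $\varepsilon=\delta\sqrt{1-\rho^2}$. Choose a finite sum
$$w_0=\sum_hb_hu_h=\sum_hu_hb_h'$$
with $\|w-w_0\|_2\le\varepsilon$, where all $b_h,b_h'$ depend only on the coordinates in a finite set $F\subset G$.

For $x\in\mathcal U(Q)$, put $\xi=w_0\,i(x)$ and $\eta=j(x)w_0$. Then
$$\|\xi-\eta\|_2\le2\varepsilon,\qquad\|\xi-i(x)\|_2\le2\delta .$$
The Fourier coefficients are
$$\xi_g=\sum_hb_h\,i(\sigma_h(x_{h^{-1}g})),\qquad\eta_g=\sum_hj(x_{gh^{-1}})\,\sigma_g(b_h').$$
Hence, with $I=F\cup gF$,
$$\xi_g=(1\otimes i)\xi_g',\qquad\eta_g=(1\otimes j)\eta_g',\tag1$$
where $\xi_g',\eta_g'$ have entries in $L^2(\tilde{\mathcal A}^{\otimes I})\otimes L^2(\mathcal A^{\otimes(G\setminus I)})$.

**Step 3: the angle.** Let $\Pi$ be the orthogonal projection that replaces the $g$-th Fourier coefficient by its expectation onto the coordinates in $F\cup gF$. It is defined on both $L^2(\mathcal M)$ and $L^2(\tilde{\mathcal M})$, and $\Pi i=i\Pi$.

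Put $\xi^\circ=\xi-\Pi\xi$ and $\eta^\circ=\eta-\Pi\eta$. In (1), this removes the constants from the second tensor factor. On the orthogonal complement of the constants, $j^*i=T^{\otimes(G\setminus I)}$ has norm at most $\rho$. Summing over $g$ gives
$$|\langle\xi^\circ,\eta^\circ\rangle|\le\rho\,\|\xi^\circ\|_2\|\eta^\circ\|_2 .$$
Therefore
$$(1-\rho^2)\|\xi^\circ\|_2^2\le\|\xi^\circ-\eta^\circ\|_2^2\le4\varepsilon^2 .$$
So $\|\xi^\circ\|_2\le2\delta$, and
$$\|x-\Pi x\|_2\le4\delta\qquad(x\in\mathcal U(Q)).\tag2$$

**Step 4: pass to finite dimensions.** For a finite-dimensional $D\subset\mathcal A$ in the given net, let $\mathcal E$ be the expectation onto $D^{\otimes G}\rtimes G$. By rigidity we can choose $D$ so that $\|x-\mathcal Ex\|_2\le\delta$ on $\mathcal U(Q)$. Since $\|x\|_2=10\delta$, (2) gives $\|\mathcal E\Pi x\|_2\ge5\delta$.

Let $a_1,\dots,a_r$ be a basis of $D^{\otimes F}$. On $D^{\otimes(F\cup gF)}$, consider the quadratic form
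$$\kappa_g(y)=\sum_{k,l}|\varphi(a_k^*\,y\,\sigma_g(a_l))|^2 .$$
It is positive definite. Indeed, on this algebra $\varphi=\mathrm{tr}(d\,\cdot)$ for an invertible elementary tensor $d$, and the products $\sigma_g(a_l)\,d\,a_k^*$ span the algebra.

Up to relabelling the coordinates, $\kappa_g$ is the same form for all $g\notin FF^{-1}$. So $\kappa_g(y)\ge c_0\|y\|_2^2$ with $c_0>0$ independent of $g$. Thus
$$\sum_{k,l}\|E_B(a_k^*xa_l)\|_2^2=\sum_g\kappa_g\big((\mathcal E\Pi x)_g\big)\ge25c_0\delta^2 .\qquad\blacksquare$$

## 4. The largest finite module

In this section $\sigma$ is any *mixing* action: $\varphi(a'\sigma_g(a))\to\varphi(a')\varphi(a)$ as $g\to\infty$. Bernoulli actions are mixing. We begin with the usual mixing computation, compare [P, §3].

**Lemma 2.** *Let $b_k,b_k'$ be bounded sequences of matrices over $B$, with $b_k\to0$ weakly. For every matrix $y$ over $\mathcal M$, we have $b_k(y-E_By)b_k'\to0$ weakly. In particular, if $b_kyb_k'=y$ for all $k$, then $y$ is a matrix over $B$.*

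*Proof.* It suffices to treat $1\times1$ matrices and to prove weak convergence in $L^2$. The maps $y\mapsto b_kyb_k'$ are uniformly bounded on $L^2$. So we may take $y=au_h$, with $a\in\mathcal N$ and $\varphi(a)=0$, and pair with $a'u_{h'}$, where $a'\in\mathcal N$. The pairing is at most
$$\|b_k'\|\,\|E_B(a'^*b_ka)\|_2=\|b_k'\|\Big(\sum_g|(b_k)_g|^2\,|\varphi(a'^*\sigma_g(a))|^2\Big)^{1/2}.$$
This tends to $0$ by mixing, since $(b_k)_g\to0$ for each $g$. $\blacksquare$

A diffuse finite algebra contains a sequence of unitaries tending weakly to $0$. So Lemma 2 shows that $B$ contains the normalizer of each of its diffuse subalgebras. In particular, $M$ is a factor.

**Proposition 3.** *Let $Q\subset M^s$ be diffuse and satisfy $(*)$, and let $P$ be generated by its normalizer. For some $\lambda$ there is a nonzero partial isometry $v$, with entries in $\mathcal M(\lambda)$, such that $vv^*\in\mathcal Z(P)$ and $v^*Pv\subset\mathrm{Mat}_m(B)$.*

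*Proof.* Call a closed subspace $\mathcal K\subset q\,\mathcal H(\lambda)^n$ a *$\lambda$-module* if $Q\mathcal KB\subset\mathcal K$ and $\dim_B\mathcal K<\infty$.

**Step 1: a nonzero module exists.** This is the averaging argument of Christensen [Ch] and Popa [P].

The commutant of the right $B$-action on $L^2(\mathcal M)^n$ is $\mathbb B(L^2(\mathcal N)^n)\bar\otimes B$. Its trace $\mathrm{Tr}$ measures $B$-dimension. We may take the $a_k$ in $(*)$ to be orthonormal. Let $X$ be the projection onto $\bigoplus_ka_kL^2(B)^n$. It has finite trace, and $(*)$ says that $\mathrm{Tr}(XxXx^*)\ge c$ for all $x\in\mathcal U(Q)$.

Averaging the operators $xXx^*$ in $L^2(\mathrm{Tr})$ gives a nonzero $Y$ that commutes with $Q$ and satisfies $0\le Y\le q$ and $\mathrm{Tr}(Y^2)<\infty$. The compression of $Y$ to some $\mathcal H(\lambda)^n$ is nonzero. Its spectral subspace for $[\epsilon,1]$, with $\epsilon>0$ small, is a nonzero $\lambda$-module.

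**Step 2: each module is generated by a partial isometry.** Let $\mathcal K$ be a $\lambda$-module. Since $B$ is a II$_1$ factor, $\mathcal K$ is the range of a right $B$-linear partial isometry $V:L^2(B)^m\to L^2(\mathcal M)^n$.

Put $p=V^*V$ and $\pi(x)=V^*xV$ for $x\in Q$. These lie in $\mathrm{Mat}_m(B)$. Let $\xi$ be the $n\times m$ matrix over $\mathcal H(\lambda)$ whose columns are the images under $V$ of the standard basis. Then
$$x\xi=\xi\pi(x)\quad(x\in Q),\qquad\langle\xi b,\xi\rangle=\varphi(pb)\quad(b\in\mathrm{Mat}_m(B)).$$

The normal functional $\omega(a)=\langle\xi\cdot a,\xi\rangle$ on $\mathrm{Mat}_m(\mathcal M)$ therefore satisfies $\omega(\pi(x)a\pi(x)^*)=\omega(a)$ for $x\in\mathcal U(Q)$. Let $x$ tend weakly to $0$. Lemma 2 gives
$$\omega(a)=\omega(E_Ba)=\varphi(pa).$$
Applying this to $aa^*$, we get $\|\xi\cdot a\|_2=\|p\cdot a\|_2$.

So $1\cdot a\mapsto\xi\cdot a$ extends to a bounded operator that commutes with the right action. This operator is left multiplication by a matrix $v$ over $\mathcal M$, with $v=\xi$ and $v^*v=p$. The entries of $v$ lie in $\mathcal M(\lambda)$, and $vv^*\le q$. Hence
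$$\mathcal K=vL^2(B)^m,\qquad\dim_B\mathcal K=\varphi(v^*v)=\lambda^{-1}\varphi(vv^*)\le s/\lambda .\tag3$$

**Step 3: take the largest module.** Fix $\lambda$ as in Step 1. The closed sum of two $\lambda$-modules is a $\lambda$-module. By (3) and the normality of $\mathrm{Tr}$, the closed span $\mathcal K$ of all $\lambda$-modules is again one.

A unitary that normalizes $Q$ permutes the $\lambda$-modules, so $P\mathcal K\subset\mathcal K$. Apply Step 2 to $\mathcal K$. The relation $xv=v\,(V^*xV)$ now holds for every $x\in P$. Thus $v^*Pv\subset\mathrm{Mat}_m(B)$ and $vv^*\in P'\cap M^s$. Finally $P'\cap M^s=\mathcal Z(P)$, because $Q'\cap M^s\subset P$. $\blacksquare$

**Proof of Theorem A.** Propositions 1 and 3 give $v$. If $P$ is a factor, then $vv^*=q$.

Suppose instead that $\varphi$ is a trace, so that $\lambda=1$, and that $z=q-vv^*\ne0$. Then $Qz$ is rigid by (R1). Proposition 1 and Step 1 above give a nonzero module for $Qz$, hence for $Q$, inside the range of $z$. This is impossible, since the largest module lies in the range of $vv^*$.

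For uniqueness, let $v'$ also absorb $P$, and put $y=v^*v'$. Then $(v^*xv)\,y\,(v'^*x^*v')=y$ for all $x\in\mathcal U(Q)$. By Lemma 2, $y$ is a matrix over $B$. Hence $v'=vy$, and $v'$ has the same $\lambda$. $\blacksquare$

## 5. Proof of Theorem B

**Step 1: the group algebras match.** By (R2) and Lemma 2, each factor $B_k$ is generated by the normalizer of a diffuse rigid subalgebra of $M_k$. So Theorem A gives $v$ and $\lambda$ absorbing $\theta(B_0)$.

Put $p=v^*v$ and $t=\varphi(p)=s/\lambda$. Identify $M_0$ with $M_1^t$ by $x\mapsto v^*\theta(x)v$, so that $B_0\subset B_1^t$. Amplifying by a projection of trace $1/t$ over $B_0$ gives
$$B_0^{1/t}\subset B_1\subset M_1=M_0^{1/t}.$$
Theorem A for $M_0$ gives $v'$ such that $v'^*B_1v'$ consists of matrices over $B_0$. For $b\in\mathcal U(B_0^{1/t})$ we have $b\,v'\,(v'^*b^*v')=v'$. By Lemma 2, $v'$ is itself a matrix over $B_0$. Hence $B_1\subset B_0^{1/t}$, that is,
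$$B_0=p\,\mathrm{Mat}_m(B_1)\,p .$$

This already proves the conjugacy asserted in [P, Theorem 0.2]. It remains to show that $t=1$. By symmetry it suffices to prove $t\le1$.

Write $G,B,N$ for $G_1,B_1,N_1$, and let $\Gamma\subset\mathcal U(B_0)$ be the canonical copy of $G_0$. For a matrix $y=\sum_{g\in G}y_gu_g$ over $B$, define its *height* by $h(y)=\max_g\|y_g\|_2$.

**Step 2: $\inf_{y\in\Gamma}h(y)>0$.** Heights, and the idea of bounding them through a commutation relation, come from Ioana [I2]; see also [Bo].

Choose a nonzero self-adjoint $a\in N_0$ of trace zero that depends on a single coordinate. For example, take a nontrivial projection in some $D$ that commutes with the density of $\psi|_D$, and subtract its trace. For $y\in\Gamma\setminus\{p\}$, the elements $a$ and $yay^*$ commute and are independent. So $\varphi((ayay^*)^2)$ is a positive constant. Also $E_B(a)=0$.

By Kaplansky's theorem we can replace $a$ by a finite Fourier sum $a'$ over $G$, while keeping
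$$|\varphi((a'ya'y^*)^2)|\ge c>0\qquad(y\in\Gamma\setminus\{p\}).$$
We can arrange that the entries of the coefficients of $a'$ lie in $N$, have trace zero, and depend only on the coordinates in a finite set $F\subset G$.

This moment is a sum of a fixed number of terms $\varphi(a_1b_1a_2b_2a_3b_3a_4b_4)$. Here each $a_k$ is one of those entries, and each $b_k$ is a translate of an entry of $y$ or $y^*$. With $g_1=g_5=e$, such a term equals
$$\sum_{g_2,g_3,g_4}\varphi\Big(\prod_{k=1}^4\sigma_{g_k}(a_k)\Big)\prod_{k=1}^4(b_k)_{g_k^{-1}g_{k+1}} .$$
A summand vanishes if one of the four sets $g_kF$ is disjoint from the other three. Otherwise $\{1,2,3,4\}$ splits into two pairs $\{k,l\}$, each satisfying $g_k^{-1}g_l\in F'=(FF^{-1})^2$.

Fix the splitting and these two elements of $F'$. One free group variable remains, and at least two of the four elements $g_k^{-1}g_{k+1}$ depend injectively on it. Apply Cauchy–Schwarz to these two factors, using $\|b_k\|_2\le1$, and bound the other two by $h(y)$. The sum converges absolutely and is at most
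$$3|F'|^2\,h(y)^2\prod_k\|a_k\| .$$
Hence $h$ is bounded below on $\Gamma$.

**Step 3: $t\le1$.** We follow the first part of the proof of [KV, Theorem 4.1], which extends [IPV, Theorem 3.1].

Let $\Delta:B\to B\bar\otimes B$ be given by $\Delta(u_g)=u_g\otimes u_g$. For $y\in\Gamma$,
$$\langle\Delta(y)\otimes y,\;y\otimes\Delta(y)\rangle=\sum_g\|y_g\|_2^4\ge h(y)^4 .$$
So averaging $(\Delta(y)\otimes y)(y\otimes\Delta(y))^*$ gives a bounded $X\ne0$ with
$$(\Delta(y)\otimes y)X=X(y\otimes\Delta(y))\qquad(y\in\Gamma).$$

Expand $XX^*=\sum_{\gamma\in\Gamma}X_\gamma\otimes\gamma$ in its last leg. The norm $\|X_\gamma\|_2$ is constant on conjugacy classes. Since $\Gamma$ is ICC, only the identity term survives, and its coefficient commutes with $\Delta(B_0)$. Since $G$ is ICC, $\Delta(B)'\cap(B\bar\otimes B)=\mathbb C$, so this coefficient is a multiple of $\Delta(p)$. After rescaling, $XX^*=\Delta(p)\otimes p$. Comparing traces gives $X^*X=p\otimes\Delta(p)$.

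Thus $Y=(X\otimes p)(p\otimes X)$ is nonzero, and
$$\big(\Delta(y)\otimes(y\otimes y)\big)Y=Y\big((y\otimes y)\otimes\Delta(y)\big).$$
In other words, $Y$ is an invariant vector of $\bar\pi\otimes\pi$, where
$$\pi(y)\zeta=(y\otimes y)\,\zeta\,\Delta(y)^*\quad\text{on}\quad(p\otimes p)\,\mathrm{Mat}_{m^2,m}(L^2(B\bar\otimes B))\,\Delta(p).$$
So $\pi$ has a nonzero finite-dimensional subrepresentation. Take $\zeta\neq0$ in it.

The Fourier coefficients of $\zeta\zeta^*\in L^1(B_0\bar\otimes B_0)$ form an element of $c_0(\Gamma\times\Gamma)$ whose orbit under diagonal conjugation is precompact. They therefore vanish on infinite orbits, that is, everywhere except at the identity. So $\zeta\zeta^*$ is a nonzero multiple of $p\otimes p$. This gives $p\otimes p\precsim\Delta(p)$, and hence $t^2\le t$.

**Conclusion.** We have $t=1$ and $\lambda=s$. Since $B_1$ is a factor, we can take $m=1$ and $v^*v=1$. Uniqueness comes from Theorem A.

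In particular $\mathcal F(M)\subset S$. Conversely, the polar part of a nonzero element of $\mathcal M(\lambda)$ conjugates two corners of $M$ whose traces have ratio $\lambda$. So $\mathcal F(M)=S$.

Finally, given a subgroup $\Sigma\subset\mathbb R_+^*$, take $G=SL_3(\mathbb Z)$. As base take $\bigotimes_{\lambda\in\Sigma}\mathrm{Mat}_2(\mathbb C)$, with weights $\frac1{1+\lambda},\frac\lambda{1+\lambda}$ in the $\lambda$-th factor. Then $S=\Sigma$, and $M$ is separable if $\Sigma$ is countable. $\blacksquare$

## 6. Abstract malleable actions

We use only the following part of the definition of a malleable mixing action [P, 1.4–1.5]. The action $\sigma$ is mixing and extends to a state-preserving action on some $(\tilde{\mathcal N},\varphi)$, which contains $\mathcal N$ with expectation. There is a continuous state-preserving flow $\alpha$ on $\tilde{\mathcal N}$ that commutes with $\sigma$. With $\mathcal R=\alpha_1(\mathcal N)$:

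* (a) the unitaries of $\mathcal R$ that normalize $\mathcal N$ span a weakly dense subspace of $\mathcal R$;
* (b) $\mathcal R\mathcal N$ spans a weakly dense subspace of $\tilde{\mathcal N}$;
* (c) $\varphi(ara')=\varphi(r)\varphi(aa')$ for $a,a'\in\mathcal N$ and $r\in\mathcal R$.

Extend $\alpha$ to $\tilde{\mathcal M}=\tilde{\mathcal N}\rtimes G$. Let $\tilde M$ be the centralizer of $\tilde{\mathcal M}$, and put $\tilde M^s=q\,\mathrm{Mat}_n(\tilde M)\,q$ and $E=E_{\mathcal M}$. By (c),
$$E|_{\mathcal R}=\varphi,\qquad E_{\mathcal R}|_{\mathcal N}=\varphi,\qquad E\alpha_1|_{\mathcal M}=E_B .$$

**Proof of Theorem C.** By Section 4 it suffices to prove $(*)$. Step 1 is a direct form of Popa's control of relative commutants. Step 2 replaces his doubling and its trace estimates.

**Step 1: $P'\cap\tilde M^s=\mathbb Cq$.** First, there is a net $x_k\in\mathcal U(P)$ with $\|(x_k)_g\|_2\to0$ for every $g$.

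Otherwise $\sum_{g\in F}\|x_g\|_2^2$ is bounded below on $\mathcal U(P)$ for some finite $F\ni e$. Average the projection onto $\bigoplus_{g\in F}u_gL^2(N)^n$ as in Step 1 of Proposition 3. This gives a nonzero projection $f\le q$ of finite trace, commuting with $P$, in the commutant $N\bar\otimes\mathbb B(\ell^2(G)^n)$ of the right $N$-action on $L^2(M)^n$. After cutting by a central projection, its center-valued trace is at most some integer $l$. Choose a projection $p\in P$ of normalized trace $1/l$. Then $pf\precsim1_N$, so $pPp$ embeds into $N$, a contradiction.

Let $r\in\mathcal U(\mathcal R)$ normalize $\mathcal N$, and let $d\in\mathcal R$ have $\varphi(d)=0$. For $x\in P$,
$$E(r^*xd)=\sum_g\varphi(r^*\sigma_g(d))\,(r^*x_gr)\,u_g,\qquad\|r^*x_gr\|_2=\|x_g\|_2 .$$
By mixing, the bounded net $E(r^*x_kd)$ tends to $0$ in $\|\cdot\|_2$, hence strongly. By (b), the spaces $d\mathcal M$ are total in $L^2(\tilde{\mathcal M})\ominus L^2(\mathcal M)$. So $\|E(r^*x_ky)\|_2\to0$ whenever $E(y)=0$.

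Now let $y\in P'\cap\tilde M^s$. Since $E(y)\in P'\cap M^s=\mathbb Cq$, we may assume $E(y)=0$. Then
$$\|E(r^*y)\|_2=\|E(r^*y)x_k\|_2=\|E(r^*x_ky)\|_2\to0 .$$
By (a) and (b), $y=0$.

**Step 2: a time-one intertwiner.** Put
$$I_t=\{w\in\alpha_t(q)\,\mathrm{Mat}_n(\tilde M)\,q:\ \alpha_t(x)w=wx\ \ \forall x\in Q\}.$$
Apply rigidity to $E\alpha_t|_M$ and average $\alpha_t(x)x^*$, as in Step 1 of Proposition 1. This shows that $I_t\ne0$ for small $t$.

If a unitary $y\in M^s$ normalizes $Q$, then $\alpha_t(y)I_ty^*=I_t$. So the join of the right supports of the elements of $I_t$ commutes with $P$. By Step 1, it equals $q$ whenever $I_t\ne0$.

Consequently, if $I_t$ and $I_{t'}$ are nonzero, so is $\alpha_t(I_{t'})I_t\subset I_{t+t'}$. Hence $I_1\neq0$.

**Step 3: condition $(*)$.** Take $0\ne w\in I_1$. By (b), approximate it in $L^2$ by a finite sum $w_0=\sum_k\alpha_1(y_k)a_k^*$, with $y_k\in\mathrm{Mat}_n(\mathcal M)$ and $a_k\in\mathcal N\cap\mathcal M(\lambda_k)$. For a close enough approximation, and all $x\in\mathcal U(Q)$,
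$$\tfrac12\|w\|_2^2\le|\langle\alpha_1(x)w_0,\,w_0x\rangle|=\Big|\sum_{k,l}\varphi\big(x^*a_k\,E_B(y_k^*xy_l)\,a_l^*\big)\Big| .$$
Moving $a_l^*$ to the front changes each term only by a constant factor. So the right side is at most $C\sum_{k,l}\|E_B(a_k^*xa_l)\|_2$, with $C$ independent of $x$. This proves $(*)$. $\blacksquare$

Step 1 of Section 5 applies verbatim with Theorem C in place of Theorem A. It gives the conjugacy and uniqueness statements of [P, Theorem 5.2] for malleable mixing actions. As in [P], one needs that no corner of $L(G_k)$ embeds into $N_{1-k}$, which holds for instance when $N_0$ and $N_1$ are amenable.

## References

[Bo] R. Boutonnet, *W\*-superrigidity of mixing Gaussian actions of rigid groups*, Adv. Math. 244 (2013).

[Ch] E. Christensen, *Subalgebras of a finite algebra*, Math. Ann. 243 (1979).

[Ga] D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS 95 (2002).

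[H] C. Houdayer, *Construction of type II$_1$ factors with prescribed countable fundamental group*, J. Reine Angew. Math. 634 (2009); arXiv:0704.3502.

[I1] A. Ioana, *Rigidity results for wreath product II$_1$ factors*, J. Funct. Anal. 252 (2007); arXiv:math/0606574.

[I2] A. Ioana, *W\*-superrigidity for Bernoulli actions of property (T) groups*, J. Amer. Math. Soc. 24 (2011); arXiv:1002.4595.

[IPV] A. Ioana, S. Popa, S. Vaes, *A class of superrigid group von Neumann algebras*, Ann. of Math. 178 (2013); arXiv:1007.1412.

[Is] Y. Isono, *A boundary approach to rigidity of $q$-Araki–Woods factors*, arXiv:2610.27520.

[KV] A. S. Krogager, S. Vaes, *A class of II$_1$ factors with exactly two group measure space decompositions*, J. Math. Pures Appl. 108 (2017); arXiv:1512.06677.

[P] S. Popa, *Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006); arXiv:math/0305306.

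[P2] S. Popa, *Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, II*, Invent. Math. 165 (2006); arXiv:math/0407137.

[P3] S. Popa, *On a class of type II$_1$ factors with Betti numbers invariants*, Ann. of Math. 163 (2006).

[V] S. Vaes, *Rigidity results for Bernoulli actions and their von Neumann algebras (after Sorin Popa)*, Séminaire Bourbaki, exp. 961, Astérisque 311 (2007); arXiv:math/0603434.
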